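# Exact self-consistent solution for a long ballistic superconducting weak link

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-consistent Bogoliubov-de Gennes problem for a single-mode superconducting channel, joined by a transparent contact to a wide electrode, is solved exactly in the quasiclassical limit. The nonlinear problem reduces to the factorization of one explicit scalar function. This gives the Andreev reflection amplitude, the levels bound to the contact and the phase drop across it. The current-phase relation of a long link follows with an error exponentially small in its length. If the electrode gap is at least as large as the channel gap, exactly one contact solution exists for each uniform flow below depairing, at every temperature below $T_c$. At zero temperature the maximum current is obtained for every gap ratio. It equals the depairing current $2e\Delta/\pi\hbar$ if and only if the electrode gap is at least $2/\pi$ times the channel gap $\Delta$.

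## I. Introduction

A ballistic single-mode weak link has two simple limits. At zero temperature a point contact carries at most $e\Delta/\hbar$ [1], and an infinite wire at most $2e\Delta/\pi\hbar$ [2]. When a channel longer than the coherence length $\xi_0$ is attached to electrodes, its order parameter is deformed near both ends and has to be found self-consistently.

Levy Yeyati, Martín-Rodero and García-Vidal [3] did this numerically on a lattice, with equal gaps in the channel and the electrodes. On the upper branch of the current-phase relation they found a uniform phase gradient, together with extra phase drops at the contacts. For perfect transmission and $T=0$, their maximum current approached the infinite-wire value with increasing length.

Other self-consistent treatments of junctions are numerical [4] or restricted to the vicinity of $T_c$ [5,6]. Analytic results at low temperature prescribe a steplike pair potential [7]. Exact self-consistent profiles are known for phase slips and soliton arrays in a homogeneous wire [8], but these involve no electrode. To our knowledge the nonlinear contact problem has not been solved.

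We solve it here for perfect transmission. One ingredient is the Lax matrix of the Gaudin model, known from time-dependent BCS theory [9], which we use with position in place of time. The new step is the observation that an electrode fixes one component of this matrix at all energies. The other two components then follow from a Wiener-Hopf factorization.

Section II defines the model and Section III gives its solution. Section IV determines which currents the contact can sustain. Section V gives the phase drop and the current-phase relation, and Section VI the closed forms at zero temperature. The longer proofs are in the appendices.

## II. Continuum model for a transparent weak link

We set $\hbar=v_F=k_B=1$. For right-moving quasiparticles of energy $z$, the Bogoliubov-de Gennes equations in the Andreev approximation are

$$
\psi'=i\hat h\psi,\qquad \psi=\begin{pmatrix}u\\ v\end{pmatrix},\qquad 
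\hat h(z,x)=\begin{pmatrix}z&-\Delta(x)\\ \Delta^*(x)&-z\end{pmatrix}. \tag{1}
$$

Left movers follow by symmetry. Let $z_n=i\omega_n=i\pi T(2n+1)$. All sums run over $|\omega_n|<\omega_c$, and the cutoff $\omega_c$ is arbitrary but finite until Section VI.

The quasiclassical Green function $\hat g_n(x)$ has eigenvalues $\pm1$ on the solutions of Eq. (1) at $z=z_n$ that decay as $x\to\pm\infty$. It obeys [10]

$$
\hat g_n'=i[\hat h(z_n),\hat g_n],\qquad \hat g_n^2=1, \tag{2}
$$

and reversing $\omega_n$ turns it into $\tau_1\hat g_n^*\tau_1$, where $\tau_i$ are the Pauli matrices. In the channel, with coupling constant $\lambda$, the gap equation and the conserved current $I$ are given by

$$
i\pi T\sum_n\hat g_n=\begin{pmatrix}-J&-\Delta/\lambda\\ \Delta^*/\lambda&J\end{pmatrix},\qquad I=\frac{2e}{\pi\hbar}J. \tag{3}
$$

The current is diluted in a wide electrode, so the order parameter there keeps its bulk value [1,6]. We place the electrode at $x<0$, with gap $\Delta_R>0$, and denote the corresponding matrix (1) by $\hat h_R$. Put $\kappa_R=\sqrt{\Delta_R^2-z^2}$ and $\Omega_n=\kappa_R(z_n)$. Square roots have positive real part, and real energies are approached from above. The boundary condition is

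$$
\hat g_n(0)\,e_R(z_n)=-e_R(z_n),\qquad\text{where}\quad \hat h_Re_R=-i\kappa_Re_R . \tag{4}
$$

A uniform flow has $\Delta(x)\propto\Delta_pe^{2ipx}$. Its energy gap is the interval $(a,b)=(p-\Delta_p,\,p+\Delta_p)$. With $\kappa(z)=\sqrt{(z-a)(b-z)}$ and $\kappa_n=\kappa(z_n)$, Eq. (3) becomes

$$
\frac1\lambda=\pi T\sum_n\frac1{\kappa_n},\qquad J=\pi T\sum_n\frac{p-z_n}{\kappa_n}. \tag{5}
$$

We consider the branch that starts at $p=0$, with gap $\Delta_0(T)$, and along which $J$ rises to the depairing value $J_d(T)$. We also define the real rational function

$$
s(z)=\pi T\sum_n\frac{1}{\kappa_n(z-z_n)}. \tag{6}
$$

Appendix A shows that for $0<J<J_d$ one has $-\Delta_0<a<0$ and $b>\Delta_0$, and that

$$
s(z)<0\ \ (z\le a),\qquad s(z)>0\ \ (z\ge0),\qquad \kappa(0)s(0)>J/\Delta_0 . \tag{7}
$$

A *contact state* is a self-consistent solution on $x>0$ such that

$$
\Delta(x)e^{-2ipx}\to\Delta_pe^{i\delta}\qquad(x\to\infty). \tag{8}
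$$

The angle $\delta$ is the phase drop at the contact.

The gap common to electrode and channel is $(E_-,E_+)$, with $E_-=\max(a,-\Delta_R)$ and $E_+=\min(b,\Delta_R)$. We assume that $s<0$ for $z\le E_-$. By Eq. (7) this holds at every temperature if $\Delta_R\ge\Delta_0$. Section VI shows that it holds for every $\Delta_R$ at low temperature. We exclude the trivial case $J=0$, $\Delta_R=\Delta_0$.

## III. Solution in terms of a Lax matrix

Define

$$
\hat L(z,x)=\frac{\tau_3}{\lambda}+i\pi T\sum_n\frac{\hat g_n(x)}{z-z_n}
=\begin{pmatrix}L_0&-L_1-iL_2\\ L_1-iL_2&-L_0\end{pmatrix}. \tag{9}
$$

The $L_i$ are real rational functions of $z$. Since $\hat h(z_n)=\hat h(z)-(z-z_n)\tau_3$, Eqs. (2) and (3) give $\hat L'=i[\hat h,\hat L]$. Hence $\hat L^2$ is independent of $x$, and $\hat L$ maps the decaying solution $\psi$ of Eq. (1) to a multiple of itself. Evaluating both at $x\to\infty$, we find

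$$
\hat L^2=-\kappa^2s^2,\qquad \hat L\psi=i\kappa s\,\psi . \tag{10}
$$

Now set $x=0$. By Eq. (4), the traceless matrices $\hat g_n$ and $\hat h_R(z_n)$ share an eigenvector, so $\frac12{\rm tr}\,\hat g_n\hat h_R(z_n)=i\Omega_n$. The component of $\hat L$ along $\hat h_R$ is therefore known:

$$
Y(z)\equiv zL_0-\Delta_RL_1=\frac z\lambda-J-\pi T\sum_n\frac{\Omega_n}{z-z_n}
=\ell z-J-\kappa_R^2s_R(z). \tag{11}
$$

Here $s_R$ is Eq. (6) with $\Omega_n$ in place of $\kappa_n$. The constant $\ell=1/\lambda-\pi T\sum_n1/\Omega_n$ has the sign of $\Delta_R-\Delta_0$.

We combine the other two components into

$$
X=\Delta_RL_0-zL_1,\qquad F=X+\kappa_RL_2,\qquad \tilde F=X-\kappa_RL_2 . \tag{12}
$$

Since $F$ is proportional to $\det(e_R,\hat Le_R)$, Eq. (4) also says that $F$ has no poles at the $z_n$. The first relation (10) becomes

$$
F\tilde F=Q\equiv DS,\qquad D=Y+\kappa_R\kappa s,\qquad S=Y-\kappa_R\kappa s . \tag{13}
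$$

The rational function $Q$ contains only bulk quantities.

To factorize it we need the zeros of $D$. In $D$ the poles at the $z_n$ cancel, and Eq. (5) gives $D=O(1/z)$. Its only cut is the set $\Sigma$ of real energies lying in exactly one of the two gaps. The signs of $s$ give ${\rm Im}\,D<0$ there, so

$$
D(z)=\frac1\pi\int_\Sigma\frac{|\kappa_R\kappa s|(t)}{z-t}\,dt . \tag{14}
$$

Thus $D$ has no nonreal zeros, and it decreases strictly across the common gap. On $\Sigma$ we have $Q=|D|^2$. Outside both gaps, $D$ and $S$ have the sign of $z$. Therefore $Q>0$ on the real axis outside $[E_-,E_+]$, and also at infinity.

Next introduce the Weyl function $m=i(u+v)/(u-v)$ of the decaying solution at $x=0$, and its counterpart $\mu=(\Delta_R+z)/\kappa_R$ for a uniform electrode. Both have positive imaginary part for ${\rm Im}\,z>0$, because

$$
(|u|^2-|v|^2)'=-2\,{\rm Im}\,z\,(|u|^2+|v|^2). \tag{15}
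$$

The second relation (10), combined with Eq. (13), gives

$$
m=\frac{L_2-\kappa s}{L_0-L_1}=\mu\,\frac{F-D}{F+D},\qquad r\equiv\frac{m-\mu}{m+\mu}=-\frac DF . \tag{16}
$$

Up to a sign, $r$ is the Andreev reflection amplitude for incidence from the electrode. Its poles are the levels bound to the contact. Off the real axis $m+\mu\ne0$ and $D\ne0$, so $F$ has no nonreal zeros.

In the variable $\mu$, the function $F$ is rational and $\tilde F(\mu)=F(-\mu)$. The cut $z$ plane is the half plane ${\rm Re}\,\mu>0$, and $|F|^2=Q$ on its boundary. Consequently

$$
F=\pm\,O\prod_j\frac{\mu(z_j)-\mu}{\mu(z_j)+\mu},\qquad 
\ln O(z)=\frac{\kappa_R(z)}{2\pi}\int_{|t|>\Delta_R}\frac{{\rm sgn}\,t\;\ln Q(t)\;dt}{\sqrt{t^2-\Delta_R^2}\,(t-z)}, \tag{17}
$$

where the $z_j$ are the zeros of $F$ in $(-\Delta_R,\Delta_R)$. Three conditions must hold.

- **(a)** Each $z_j$ is a zero of $Q$, used at most as often as its multiplicity. This follows from Eq. (13).
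- **(b)** $F(\pm\Delta_R)=\ell\Delta_R\mp J$. This follows from $X(\pm\Delta_R)=\pm Y(\pm\Delta_R)$, and it restricts only signs.
- **(c)** Every pole of $D/F$ is simple and has positive residue. This follows from ${\rm Im}(m+\mu)>0$.

Appendix B proves that these conditions are also sufficient. We thus obtain the central result:

*The contact states are in one-to-one correspondence with the functions (17) that satisfy (a)–(c). Each approaches the uniform flow exponentially.*

The state is recovered from $F$ through

$$
X=\frac{F+\tilde F}2,\quad L_2=\frac{F-\tilde F}{2\kappa_R},\quad 
L_0=\frac{zY-\Delta_RX}{z^2-\Delta_R^2},\quad L_1=\frac{\Delta_RY-zX}{z^2-\Delta_R^2}. \tag{18}
$$

The residues of $\hat L$ give all the $\hat g_n(0)$. The profile then follows from Eqs. (2) and (3) as an initial value problem, with no iteration.

## IV. Currents sustained by the contact

If $J\le|\ell|\Delta_R$, the choice $F={\rm sgn}(\ell)\,O$ satisfies (a)–(c), so a contact state exists.

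If $J>|\ell|\Delta_R$, condition (b) forces $F$ to change sign, so $Q$ must have a zero. This is also enough. We have $D(\Delta_R)=\ell\Delta_R-J<0$, which by Eq. (14) requires $E_+=\Delta_R$. If $D$ has a zero, take it as the only $z_j$. Otherwise $D<0$ throughout the common gap, and any single zero of $S$ satisfies (c).

Since $S=D$ at $E_\pm$, and $S\le D$ on $[0,E_+]$, *a contact state exists if and only if*

$$
J\le|\ell|\Delta_R\qquad\text{or}\qquad\max_{E_-\le z\le0}S(z)\ge0 . \tag{19}
$$

Now let $\Delta_R\ge\Delta_0$ and $0<J<J_d$. Equation (7) gives

$$
D(0)=\Delta_R\,\kappa(0)s(0)-J>0 . \tag{20}
$$

Hence $S(E_-)=D(E_-)>0$, and a state exists.

It is also unique. Since $F(-\Delta_R)>0$, the leftmost zero of $F$ has $F'\le0$, so (c) requires $D\le0$ there. It must then lie at or beyond the zero $z_0>0$ of $D$. In that range $S<D\le0$, so the only zero of $Q$ available is the simple zero $z_0$. Condition (b) makes $F$ vanish at $z_0$ if $J>\ell\Delta_R$, and leaves it without zeros otherwise. In both cases $D/F$ has no pole.

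*For $\Delta_R\ge\Delta_0$, every $T<T_c$ and every $0<J<J_d$, there is therefore exactly one contact state, and it has no level in the common gap.* A transparent contact thus sustains all currents up to depairing. This was found numerically in Ref. [3] for $T=0$ and equal gaps.

## V. Order parameter at the contact and current-phase relation

The large-$z$ limit of Eq. (12) gives the order parameter on the channel side of the contact:

$$
\Delta(0^+)=\Delta_R-\lambda F(i\infty),\qquad 
|\Delta(0^+)-\Delta_R|^2=\frac{2\lambda}{\pi}\int_\Sigma|\kappa_R\kappa s|\,dt . \tag{21}
$$

The discontinuity vanishes as $\sqrt\lambda$ at weak coupling.

Call a contact state *regular* if $Q(E_\pm)\ne0$ and the $z_j$ are simple zeros of $Q$. For a regular state, Appendix C gives the phase drop modulo $2\pi$:

$$
\delta=\frac\pi2\,{\rm sgn}\,D(E_-)-\sum_j\arccos\frac{z_j}{\Delta_R}-\sum_l\arccos\frac{y_l-p}{\Delta_p}+\Theta . \tag{22}
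$$

Here the $y_l$ are the zeros and poles of $D/F$, and

$$
\Theta=\int_0^\infty\frac{d\theta}{2\pi}\left[\ln\frac{Q(\Delta_R\cosh\theta)}{Q(-\Delta_R\cosh\theta)}
+\ln\frac{(Q/s^2)(p+\Delta_p\cosh\theta)}{(Q/s^2)(p-\Delta_p\cosh\theta)}\right]. \tag{23}
$$

For equal gaps, every state with $0<J<J_d$ is regular by Section IV, and

$$
\delta=\arcsin(z_0/\Delta_0)+\Theta . \tag{24}
$$

Consider now a channel of length $L_c$ between two identical electrodes with phase difference $\phi$. Appendix D proves that, for large $L_c$, each regular contact state yields a self-consistent solution of the whole link with the same current, and with

$$
\phi(J)=2p(J)L_c+2\delta(J)+O(e^{-cL_c}). \tag{25}
$$

The constant $c>0$ depends on the current and the other parameters. For equal gaps, Eqs. (5), (24) and (25) give the upper branch of the current-phase relation of a long link at all temperatures.

## VI. Closed forms at zero temperature

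We now let $\omega_c\to\infty$ at fixed $\Delta_0$, and then $T\to0$. We write $\Delta=\Delta_0$ and $\rho=\Delta/\Delta_R$. For $p<\Delta$, Eq. (5) gives $\Delta_p=\Delta$ and $J=p$, so that $J_d=\Delta$ [2]. Also $\ell=-\ln\rho$. Summing Eq. (6) by residues gives, up to terms exponentially small in $1/T$,

$$
\kappa s=\frac\pi2\tanh\frac z{2T}-\arcsin\frac{z-p}{\Delta}\qquad(a<z<b). \tag{26}
$$

The same formula with $p=0$ and gap $\Delta_R$ gives $\kappa_Rs_R$. In the limit, $s\le-1/\Delta$ on $[a,0)$, and the convergence is uniform away from $z=0$. The assumption made in Section II therefore holds for every $\Delta_R$.

### A. Maximum current

For $E_-\le z<0$, put $z=-\Delta_R\cos\beta$ and $p-z=\Delta\cos\beta'$. Then

$$
S=\Delta_R\left[\ln\rho\,\cos\beta+(\beta+\beta')\sin\beta\right]-p . \tag{27}
$$

The bracket increases with $\beta'$. Criterion (19) thus gives, for the supremum $J_c$ of the currents carried by contact states,

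$$
\frac{J_c}{\Delta_R}=\max_{0\le\beta,\beta'\le\pi/2}\ \min\left\{\rho\cos\beta'-\cos\beta,\ \ \ln\rho\,\cos\beta+(\beta+\beta')\sin\beta\right\}. \tag{28}
$$

The first entry reaches $\rho$ only at $\beta=\pi/2$, $\beta'=0$, where the second equals $\pi/2$. Hence

$$
I_c=\frac{2e\Delta}{\pi\hbar}\qquad\text{if and only if}\qquad\Delta_R\ge\frac2\pi\Delta . \tag{29}
$$

At this threshold the depairing current of the channel equals the point-contact current $e\Delta_R/\hbar$ of the electrodes.

For $\rho>\pi/2$, the function (27) is concave in $z$ (Appendix E). Its maximum lies at $z=0^-$ when $(\ln\rho-1)\sqrt{\Delta^2-p^2}\le\Delta_R$. In that case $J_c$ is fixed by $S(0^-)=0$:

$$
J_c=\Delta\sin\frac{J_c}{\Delta_R},\qquad \frac\pi2<\frac{J_c}{\Delta_R}<\pi . \tag{30}
$$

The current is then limited by a level bound to the contact, which reaches the Fermi energy.

Equation (30) holds up to $\rho=\sigma/\sin\sigma\approx3.82$, where $\sigma\in(\pi/2,\pi)$ solves $\ln(\sigma/\sin\sigma)=1-\sigma^{-1}\tan\sigma$. For larger $\rho$ the limit is set by the merging of two zeros of $S$ at negative energy. There Eq. (28) gives $\ln\rho\le J_c/\Delta_R\le\sqrt{\ln^2\rho+\pi^2}$.

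### B. Phase drop for equal gaps

Set $\Delta=\Delta_R=1$. The zero $z_0\in(0,1)$ solves

$$
\arcsin z_0-\arcsin(z_0-p)=\frac{p}{\sqrt{1-z_0^2}} . \tag{31}
$$

Outside the common gap,

$$
Q(z)=\left[{\rm sgn}(z)\sqrt{z^2-1}\,{\rm arccosh}|z|-p\right]^2-(z^2-1)\,{\rm arccosh}^2|z-p| , \tag{32}
$$

continued analytically where an argument falls below 1. By Eqs. (14) and (A1), the integrand of Eq. (23) is $O(e^{-\theta})$ uniformly in $\omega_c$ and in small $T$. The limit can therefore be taken under the integral:

$$
\delta=\arcsin z_0+\int_0^\infty\frac{d\theta}{2\pi}\,
\ln\frac{Q(\cosh\theta)\,Q(p+\cosh\theta)}{Q(-\cosh\theta)\,Q(p-\cosh\theta)} . \tag{33}
$$

For small $p$ one finds $z_0\simeq p/3$ and

$$
Q(\pm\cosh\theta)\simeq p^2\theta\coth\theta\left[1\pm p\left(\frac{\cosh\theta}{\sinh^2\theta}-\frac1{\theta\sinh\theta}-\frac1{3\cosh\theta}\right)\right].
$$

The two logarithms in Eq. (23) contribute $p(\pi^{-1}\ln2-\frac16)$ and $p/3$. Thus $\delta\simeq(\frac12+\pi^{-1}\ln2)p$, and the linear response of a long link is

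$$
I=\frac{ev_F\,\phi}{\pi\left[L_c+(\frac\pi2+\ln2)\,\xi_0\right]},\qquad \xi_0=\frac{\hbar v_F}{\pi\Delta}. \tag{34}
$$

This coefficient can be checked independently. The gap equation linearized in the phase has kernel $\theta\tanh\theta$ at wave number $q=2\sinh\theta$. Its Wiener-Hopf extrapolation length is $x_0=\pi^{-1}\int_0^\infty q^{-2}\ln[\sinh(2\theta)/(2\theta)]\,dq$. Integration by parts gives $2x_0=\frac12+\pi^{-1}\ln2$, as required by $\delta=2px_0$.

### C. Andreev reflection

Outside both gaps, Eq. (16) gives $|r|^2=D/S$ at any temperature and current. A normal electrode corresponds to $J=0$ and $\Delta_R\to0$. At $T=0$ and energy $E>\Delta$ we obtain

$$
|r|^2=\frac{\ln(2E/\Delta)-{\rm arccosh}(E/\Delta)}{\ln(2E/\Delta)+{\rm arccosh}(E/\Delta)} . \tag{35}
$$

This is the self-consistent counterpart of the step-potential result $\exp[-2\,{\rm arccosh}(E/\Delta)]$ of Ref. [11].

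## VII. Concluding remarks

The transparent contact between a single-mode superconductor and an electrode is exactly solvable, with full self-consistency and at finite current. The contact phase drop and the long-channel maximum current, computed numerically in Ref. [3], are given here by Eqs. (22), (19) and (28). The solution also shows how weak the electrode gap must be before the contact limits the current.

The results concern mean-field states that approach uniform flow away from the contacts, and $J_c$ is the maximum within that class. We have not treated stability, states with phase slips in the interior, normal reflection, or lengths comparable to $\xi_0$.

## Appendix A

We prove the stated properties of the uniform flow. Pairing $\pm\omega_n$ and using ${\rm Re}\,\kappa_n\,{\rm Im}\,\kappa_n=p\omega_n$ gives

$$
s(z)=\pi T\sum_n\frac{{\rm Re}\,\kappa_n}{|\kappa_n|^2}\,\frac{z+c_n}{z^2+\omega_n^2},\qquad 
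c_n=\frac{p\,\omega_n^2}{({\rm Re}\,\kappa_n)^2}\le p . \tag{A1}
$$

Hence $s>0$ for $z\ge0$ and $p>0$.

Differentiating Eq. (5) with respect to the gap edges gives

$$
dJ=-\Delta_p\,s(a)\,da=\Delta_p\,s(b)\,db. \tag{A2}
$$

Both edges therefore rise with $J$, starting from $\mp\Delta_0$, until $s(a)=0$. This is the depairing point, where $dJ/dp=0$. By Eq. (A1) it is reached at $a<0$.

From Eq. (6), $\partial_a(\kappa s)=-\kappa\,s(a)/[2(z-a)]$, and likewise for $b$. Together with Eq. (A2) this yields

$$
\frac{d}{dJ}\left[\kappa(z)s(z)\right]=\frac1{\kappa(z)} . \tag{A3}
$$

For $z<a$, Eq. (A3) says that $|\kappa|s$ decreases with $J$. This quantity is nonpositive at $J=0$ or when $z$ leaves the gap, so $s<0$.

Finally, $|\kappa_n|^4=(\omega_n^2+a^2)(\omega_n^2+b^2)>(\omega_n^2+|a|b)^2$ for $p>0$. Thus $1/\lambda<\pi T\sum_n(\omega_n^2+|a|b)^{-1/2}$, which means that $\kappa(0)=\sqrt{|a|b}<\Delta_0$. Integrating Eq. (A3) at $z=0$ gives the last inequality in Eq. (7).

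## Appendix B

We show that every function (17) obeying (a)–(c) produces a contact state.

*Initial data.* As a function of $\mu$, $O$ is the rational factor of $Q=O(\mu)O(-\mu)$ with no zeros or poles in ${\rm Re}\,\mu>0$. By (a), the product in Eq. (17) adds no poles.

The functions (18) are even in $\mu$, so they are real rational functions of $z$. By (b) they are regular at $\pm\Delta_R$. Their only poles are simple ones at the $z_n$. At infinity, $L_0=1/\lambda-J/z+\dots$ and $L_{1,2}=O(1/z)$. Hence $\hat L$ has the form (9), with current $J$.

Equation (13) gives $\hat L^2=-\kappa^2s^2$, whose double poles give $\hat g_n^2=1$. The regularity of $F$ at $z_n$ and the residue of $Y$ give Eq. (4).

*Positivity.* Define $m$ by Eq. (16). It is real in the channel gap. Outside that gap, $L_0^2-L_1^2=L_2^2+|\kappa s|^2>0$, so $L_0-L_1$ keeps the positive sign it has at infinity. Therefore ${\rm Im}\,m=|\kappa s|/(L_0-L_1)>0$ there.

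The function $-1/(m+\mu)=-(1+D/F)/(2\mu)$ is analytic in the upper half plane and bounded at infinity. Its boundary values have nonnegative imaginary part. By (c), its real poles contribute positive imaginary parts. At the gap edges it has at worst inverse square-root singularities. The minimum principle then gives ${\rm Im}(m+\mu)>0$.

A positive harmonic function dominates the Poisson integral of its boundary values. That integral in turn dominates ${\rm Im}\,\mu$. Hence ${\rm Im}\,m>0$ for ${\rm Im}\,z>0$.

*Global existence.* Integrate Eqs. (2) and (3) from these initial data. Let $\psi$ solve Eq. (1) with $\psi(0)\propto(m+i,\,m-i)^T$. Equation (10) is preserved, so

$$
\gamma\equiv\frac vu=\frac{L_1-iL_2}{L_0+i\kappa s}=O(1/z),
$$

locally uniformly in $x$. On the real axis $|\gamma|\le1$ by Eq. (15). At $x=0$, $\gamma$ has no pole in the upper half plane, and none can enter through the real axis or from infinity. Thus $|\gamma|<1$ there for as long as the solution exists.

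For $\omega_n>0$, the other eigenvector of $\hat g_n$ starts from $e_R$. By Eq. (15), its ratio $\tilde\gamma=u/v$ keeps $|\tilde\gamma|<1$. It follows that $(\hat g_n)_{11}=(1+\gamma\tilde\gamma)/(1-\gamma\tilde\gamma)$ has positive real part.

The $z^{-2}$ term of $\hat L^2$ gives the conservation law

$$
|\Delta|^2+4\pi\lambda T\sum_{\omega_n>0}\omega_n\,{\rm Re}\,(\hat g_n)_{11}={\rm const}. \tag{B1}
$$

Hence $\Delta$ is bounded, and the solution exists for all $x>0$. Equation (15) and $|\gamma|<1$ show that $\psi$ is square integrable for ${\rm Im}\,z>0$. The $\hat g_n$ are therefore the Green functions of this $\Delta(x)$, which is thus self-consistent.

*Approach to uniform flow.* The rational matrix $\hat L/s$ has finite poles only at the zeros of $s$. Expansion at large $z$ gives

$$
\hat L/s=\hat h(z-p,x)+\hat P(z,x), \tag{B2}
$$

where $\hat P$ is the sum of the pole terms.

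The zeros of $s$ are nonreal or lie inside the channel gap. Since $m$ is real and meromorphic in that gap, they all lie outside the essential spectrum of the half-line problem. Near each of them, $\psi$ therefore decays exponentially in $x$, locally uniformly in $z$.

Complete $\psi$ to a basis of solutions analytic near such a zero. In this basis $\hat L/s$ is triangular and independent of $x$, with the regular diagonal entries $\pm i\kappa$. Its singular part is that of a scalar function of $z$ times $\psi\psi^T\tau_2$. Hence $\hat P$ decays exponentially.

Squaring Eq. (B2) now gives $|\Delta|=\Delta_p+O(e^{-cx})$. Inserting it into $\hat L'=i[\hat h,\hat L]$ gives $\Delta'=2ip\Delta+O(e^{-cx})$. Equation (8) follows, with exponential convergence.

## Appendix C

We derive Eq. (22). The argument is a half-line analogue of the phase sum rule of inverse scattering theory [12].

Write $z-p=\Delta_p\cos\chi$ and $\kappa=\Delta_p\sin\chi$. Normalize the decaying solution so that, as $x\to\infty$,

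$$
\psi\simeq e^{-\kappa x}e^{i\tau_3(px+\delta/2)}\,(e^{i\chi/2},\,e^{-i\chi/2})^T .
$$

At $x=0$ define

$$
\Phi(z)=2zuv-\Delta_R(u^2+v^2)=\tfrac12(\Delta_R-z)(u-v)^2(m^2-\mu^2). \tag{C1}
$$

This function is analytic off the channel bands, and its zeros are the $y_l$. In the channel gap $v=u^*$, so $\Phi$ is real. In the common gap it has the sign of $DF$, by Eq. (16).

On the channel bands, $\big||u|^2-|v|^2\big|=2|\kappa|/\Delta_p$. The eigenvectors of $\hat L$ there are $\psi$ and $\tau_1\psi^*$. Therefore

$$
N\equiv z(|u|^2+|v|^2)-2\Delta_R\,{\rm Re}\,uv^*=\frac{Y}{i\kappa s}\,(|u|^2-|v|^2).
$$

The algebraic identity $|\Phi|^2=N^2+\kappa_R^2(|u|^2-|v|^2)^2$ then gives

$$
|\Phi|^2=\frac{4Q}{\Delta_p^2s^2}. \tag{C2}
$$

Thus $\Phi/\kappa$ has a representation of the form (17), built on the channel gap, with zeros $y_l$ and with $Q$ replaced by $4Q/(\Delta_p^2|\kappa s|^2)$. Near $E_-$ all the zero factors are positive. The product of the overall signs of $F$ and $\Phi/\kappa$ is therefore ${\rm sgn}\,D(E_-)$.

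As $z\to i\infty$, we have $u^2\simeq2ze^{i\delta}/\Delta_p$ and $v/u\simeq\Delta^*(0^+)/(2z)$. With Eq. (21),

$$
\Phi/\kappa\to-\frac{2i\lambda}{\Delta_p}\,e^{i\delta}F(i\infty)^* .
$$

Hence $\delta=\pi/2+\arg F+\arg(\Phi/\kappa)$, evaluated at $i\infty$. There each zero factor of $F$ has phase $-\arccos(z_j/\Delta_R)$, and $\arg O$ is the first term of Eq. (23). The corresponding factors of $\Phi/\kappa$ supply the sum over $y_l$ and the second term. This proves Eq. (22).

## Appendix D

We derive Eq. (25). With $M$ positive Matsubara frequencies, Eqs. (2) and (3) define a flow of real dimension $4M$. Fixing $J$ and removing the global phase leaves dimension $4M-2$, and the uniform flow becomes a fixed point.

*The fixed point is hyperbolic.* In the rotating frame it has $\hat L=s\hat h_c$, with $\hat h_c=(z-p)\tau_3-i\Delta_p\tau_2$. Let a dot denote a first-order variation. The function ${\rm tr}\,\hat h_c\dot{\hat L}$ has no poles, because $\hat g_n^2=1$. It vanishes at infinity, because $\dot J=0$. It is therefore zero.

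Consider a mode with exponent $\nu$. If $\dot{\hat L}/s$ has no poles, it is a constant orthogonal to $\hat h_c(z)$ for all $z$. That is a phase rotation, which has been removed.

Otherwise, let $A$ be its leading coefficient at a pole $\zeta$, which must be a zero of $s$. The Lax equation gives $\nu A=i[\hat h_c(\zeta),A]$, with ${\rm tr}\,\hat h_c(\zeta)A=0$. Thus $\nu=\pm2\kappa(\zeta)$, whose real part is nonzero.

The symmetry $\Delta(x)\to\Delta^*(-x)$ preserves $J$ and exchanges the stable and unstable manifolds. Each therefore has dimension $2M-1$.

*The boundary condition is transverse.* At fixed $J$, Eq. (4) also defines a manifold of dimension $2M-1$. A variation tangent both to it and to the stable manifold leaves $Y$ and $\hat L^2$ unchanged. It therefore satisfies

$$
\dot F/F=-\dot{\tilde F}/\tilde F .
$$

On the $\mu$ sphere, the left side can have poles only at zeros of $F$, and the right side only at zeros of $\tilde F$. For a regular state these two sets are disjoint. Hence $\dot F/F$ is constant. It is also odd in $\mu$, so it vanishes, and $\dot{\hat L}=0$. By symmetry, the boundary condition at the other electrode is transverse to the unstable manifold.

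*Matching.* We use the following standard consequence of the inclination lemma [13]. Suppose two manifolds of complementary dimensions cross, respectively, the stable and unstable manifolds of a hyperbolic fixed point transversally at isolated points. Then for every sufficiently large $L_c$ an orbit of duration $L_c$ joins them, and its two halves lie within $O(e^{-cL_c})$ of the two limiting orbits.

This orbit satisfies both boundary conditions, so it is a self-consistent solution of the finite link. Restoring the global phase along it gives $pL_c+\delta$ for each half, up to exponentially small terms. This proves Eq. (25).

## Appendix E

We show that the function (27) is concave in $w=\cos\beta$ for $\rho\ge\pi/2$. The term $\beta\sin\beta$ has derivative $-1-\beta\cot\beta$, which decreases with $w$. For the remaining nonlinear term,

$$
\frac{d^2(\beta'\sin\beta)}{dw^2}=-\frac{\beta'}{\sin^3\beta}+\frac{2\cot\beta}{\rho\sin\beta'}-\frac{\sin\beta\cos\beta'}{\rho^2\sin^3\beta'} .
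$$

The two negative terms have total magnitude at least $2\sqrt{\beta'\cot\beta'}/(\rho\sin\beta\sin\beta')$. They dominate if $\cos^2\beta\le\cos\beta'$.

Otherwise $\sin^2\beta<1-\cos\beta'\le(2/\pi)\beta'\sin\beta'$. The positive term is then at most $4/(\pi\rho)<1$ times the magnitude of the first. In both cases the second derivative is nonpositive.
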